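\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bR}{\mathbb{R}}

\title{On the Hardness of the $k$-Shortcut Fr\'echet Distance:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-shortcut Fr\'echet distance compares two polygonal curves after up to $k$ parts of one of them have been replaced by line segments. Conradi and Driemel showed that an algorithm for its decision problem with running time $n^{o(k)}$ would contradict the exponential time hypothesis (ETH), already in the plane. We give a short proof of this theorem. It reduces $k$-SUM to an instance with $k+1$ shortcuts, where the original reduction needs $4k+2$. The relevant part of the curve that admits shortcuts is just a stack of horizontal edges, and correctness follows from a counting argument and a telescoping sum. The reduction is unconditional and also shows that the problem is W[1]-hard.
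\end{abstract}

\section{Introduction}

Curves that come from measurements often contain outliers. The Fr\'echet distance handles these badly: it records the largest distance during a best joint traversal of two curves, so a single detour can determine its value. The shortcut Fr\'echet distance addresses this by allowing detours on one curve to be replaced by line segments. When these segments may begin and end anywhere on the curve, the distance becomes hard to compute, and it is natural to ask how the difficulty depends on their number $k$.

Conradi and Driemel~\cite{CD22} answered this question. They decide the problem for planar curves with $n$ vertices in $n^{\cO(k)}$ time, and they prove that a running time of $n^{o(k)}$ would give a subexponential algorithm for $3$-SAT.

\subparagraph{Our contribution}
We give a new proof of this lower bound. It differs from the original in two ways. First, we store a partial sum in the \emph{direction} of a shortcut instead of a position on an edge. With this encoding, one bounce off a horizontal edge performs an addition, and the height of the edge determines the summand. Second, we let the bound on the number of shortcuts exclude unintended solutions, which was previously done by the placement of the edges. As a result, all horizontal edges can span the whole instance. There are no buffer zones to keep empty, no distances between edges to estimate, and no connecting edges that a solution could touch.

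\subparagraph{Previous work}
The shortcut Fr\'echet distance is due to Driemel and Har-Peled~\cite{DH13}, who studied shortcuts between vertices. Buchin, Driemel and Speckmann~\cite{BDS14} proved NP-hardness for an unlimited number of shortcuts with arbitrary endpoints. We take several ideas from their reduction: leftward \emph{mirror edges}, \emph{twists} that force a shortcut through a prescribed point, the fact that a solution can follow a mirror edge for a distance of at most $4$, and scaling the input to absorb the resulting error.

Conradi and Driemel~\cite{CD22} extended this construction by a gadget that selects one number from a list, using mirror edges at many different heights. We use this idea as well. Their gadget takes four shortcuts and two matched families of mirror edges, and the analysis in the arXiv version comprises eleven lemmas. We know of no other proof of their theorem. Since our argument relies on the bound on the number of shortcuts, it does not reprove the result of~\cite{BDS14}.

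\subsection{Basic definitions}

A \emph{polygonal curve} is a piecewise linear continuous map $B\colon[0,1]\to\bR^d$, given by its sequence of vertices. We write $B[t,u]$ for its restriction to $[t,u]$.

\begin{definition}[Fr\'echet distance]
A traversal of two curves $T$ and $C$ is a pair of continuous non-decreasing surjections $f,g\colon[0,1]\to[0,1]$. Its cost is $\max_t\|T(f(t))-C(g(t))\|$. The Fr\'echet distance $d_\cF(T,C)$ is the infimum of the costs of all traversals.
\end{definition}

\begin{definition}[$k$-shortcut Fr\'echet distance]
Let $0\le t_1<u_1\le t_2<u_2\le\dots\le t_j<u_j\le1$. Replacing each $B[t_i,u_i]$ by the segment from $B(t_i)$ to $B(u_i)$, called a shortcut, yields a shortcut curve of $B$ with $j$ shortcuts. We denote by $d^k_\cS(T,B)$ the minimum of $d_\cF(T,C)$ over all shortcut curves $C$ of $B$ with at most $k$ shortcuts. Here $T$ is the target curve and $B$ is the base curve.
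\end{definition}

In the \emph{decision problem} we are given $k$, a threshold $\delta$, and polygonal curves $T$ and $B$ with $n$ vertices in total. The question is whether $d^k_\cS(T,B)\le\delta$.

\subsection{Overview of this paper}

Section~\ref{sec:prelim} lists the standard facts that we need. Section~\ref{sec:hardness} proves the following reduction.

\begin{restatable}{theorem}{reduction}\label{thm:reduction}
Given $k\ge1$ and a non-empty set $S$ of integers with at most $\beta$ bits each, one can construct polygonal curves $T$ and $B$ in the plane such that
\[ d^{k+1}_\cS(T,B)\le1 \quad\Longleftrightarrow\quad s_1+\dots+s_k=0\ \text{ for some } s_1,\dots,s_k\in S. \]
The curves have $\cO(k^2+k|S|)$ vertices, whose coordinates are rationals with $\cO(\beta+\log k)$ bits. The construction takes time polynomial in $k$, $|S|$ and $\beta$.
\end{restatable}

ETH~\cite{IP01} is the assertion that $3$-SAT on $\nu$ variables has no $2^{o(\nu)}$-time algorithm. Combining Theorem~\ref{thm:reduction} with a standard encoding of formulas by numbers gives the theorem of Conradi and Driemel.

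\begin{restatable}{theorem}{hardness}\label{thm:hardness}
Let $d\ge2$. If the decision problem for the $k$-shortcut Fr\'echet distance in $\bR^d$ can be solved in $n^{o(k)}$ time, then ETH fails. This remains true if the running time is multiplied by any function of $k$ and a polynomial in the bit length of the coordinates.
\end{restatable}

Refutations of ETH were announced in October 2026; see~\cite{MIT26} for an account. We make no use of them. They leave the reduction untouched, and Corollary~\ref{cor:other} records what it gives under hypotheses that remain open.

\section{Preliminaries}\label{sec:prelim}

For polygonal curves, some traversal attains the Fr\'echet distance~\cite{AG95}. To build traversals we use a consequence of the convexity of the norm.

\begin{observation}\label{obs:linear}
If two points move with constant velocities, and their distance is at most $1$ at the beginning and at the end of the motion, then it is at most $1$ throughout.
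\end{observation}

A shortcut curve with $j$ shortcuts keeps $j+1$ subcurves of $B$, which alternate with the shortcuts. We call them its \emph{pieces}. A piece may be a single point.

Finally, we need the usual consequence of the sparsification lemma of Impagliazzo, Paturi and Zane.

\begin{theorem}[\cite{IPZ01}]\label{thm:ipz}
If $3$-SAT on formulas with $m$ clauses can be solved in $2^{o(m)}$ time, then ETH fails.
\end{theorem}

\section{Hardness}\label{sec:hardness}

\subsection{General idea}

The target curve follows the $x$-axis to the right and oscillates around $k+1$ \emph{focal points}, spaced $L$ apart. Near the target curve, the base curve consists of its two endpoints and long horizontal edges that point to the left (see Figure~\ref{fig:layout}). A curve with only $k+1$ shortcuts cannot imitate the oscillations, so it has to pass through every focal point. This uses up all of its shortcuts, and therefore it bounces off exactly one horizontal edge between consecutive focal points.

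Now take two lines through consecutive focal points that meet at height $y$. Their inverse slopes differ by $L/y$. A bounce thus changes the inverse slope by an amount that depends only on the height of the edge, and we choose the heights so that these amounts encode the input numbers. The endpoints of the base curve fix the first and the last slope, and with them the sum.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.9,yscale=1.3]
\fill[black!8] (-4,-1) rectangle (10,1);
\foreach \h in {0.4,0.5,0.667,-0.4,-0.5,-0.667}
  \draw[->,red] (10.4,\h) -- (-4.4,\h);
\draw[->,green!50!black] (-3,0) -- (9,0);
\foreach \x in {0,3,6}
  \draw[green!50!black,line width=2.5pt] (\x-0.45,0) -- (\x+0.45,0);
\draw[thick] (-3,1) -- (2,-0.667) -- (4,0.667) -- (9,-1);
\foreach \x/\y in {-3/1,0/0,2/-0.667,3/0,4/0.667,6/0,9/-1}
  \node[circle,fill,inner sep=1.3pt] at (\x,\y) {};
\node[above] at (-3,1) {$q_0=B(0)$};
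\node[below] at (2,-0.667) {$q_1$};
\node[above] at (4,0.667) {$q_2$};
\node[below] at (9,-1) {$q_3=B(1)$};
\node[above right] at (0,0) {$p_0$};
\node[above left] at (3,0) {$p_1$};
\node[above right] at (6,0) {$p_2$};
\end{tikzpicture}
\caption{The instance for $k=2$, not to scale. The target curve is green, with its twists in bold, the mirror edges are red, and a solution is black. The edges that join the mirror edges go around the shaded region and are omitted.}
\label{fig:layout}
\end{figure}

\subsection{$k$-SUM}

\begin{definition}[$k$-SUM]
An instance is a finite set $S$ of integers. A solution is a sequence $s_1,\dots,s_k\in S$ with sum $0$. Repetitions are allowed.
\end{definition}

Reductions to this problem are well known; see Downey and Fellows~\cite{DF95} and P\u{a}tra\c{s}cu and Williams~\cite{PW10}. Since conventions on repetitions vary, we prove the version that we use.

\begin{lemma}[Folklore]\label{lem:sum}
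For $1\le i\le k$, let $X_i$ be a set of at most $b$ Boolean variables and let $A_i$ be a non-empty list of assignments to $X_i$. In polynomial time one can compute a $k$-SUM instance with at most $\sum_i|A_i|$ numbers of $\cO(kb+k\log k)$ bits that has a solution if and only if there are $\alpha_1\in A_1,\dots,\alpha_k\in A_k$ that agree on all shared variables.
\end{lemma}

\begin{proof}
A \emph{link} is a triple $(\xi,i,j)$, where $\xi\in X_i$ and $j$ is the next index after $i$ with $\xi\in X_j$. There are at most $kb$ links, which we number $r=0,1,\dots$. For $\alpha\in A_i$, form an integer $a_i(\alpha)$ by adding $\alpha(\xi)2^r$ for every link $r$ of the form $(\xi,i,\cdot)$ and subtracting $\alpha(\xi)2^r$ for every link $r$ of the form $(\xi,\cdot,i)$. Then $|a_i(\alpha)|<2^{kb}$. In $\sum_i a_i(\alpha_i)$, the link $r=(\xi,i,j)$ contributes $(\alpha_i(\xi)-\alpha_j(\xi))2^r$. The last non-zero contribution outweighs all earlier ones, so this sum vanishes exactly if the $\alpha_i$ agree.

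To enforce one choice per list, let
\[ \tau_i=k(k+1)^i-\sum_{j=1}^k(k+1)^j \qquad\text{and}\qquad S=\{a_i(\alpha)+k2^{kb}\tau_i \mid 1\le i\le k,\ \alpha\in A_i\}. \]
Take $k$ numbers from $S$, of which $c_i$ come from $A_i$. Their $a$-terms total less than $k2^{kb}$ in absolute value. Hence the numbers sum to zero if and only if both the $a$-terms and the $\tau$-terms do. Finally, $\sum_ic_i\tau_i=k\sum_i(c_i-1)(k+1)^i$ vanishes exactly if all $c_i$ equal $1$, because representations in base $k+1$ are unique.
\end{proof}

\subsection{Construction}

Let a $k$-SUM instance $S$ be given. After scaling we may assume that every number in $S$ is a multiple of $13k$. Set
\[ L=3+k\max_{s\in S}|s| \qquad\text{and}\qquad R=(k+2)L. \]

\subparagraph{Target curve}
The \emph{focal points} are $p_i=(iL,0)$ for $0\le i\le k$. The $i$th \emph{twist} is the pair of vertices $(iL-1,0),(iL+1,0)$, repeated so that it occurs $k+2$ times. The curve $T$ starts at $(-L,0)$, runs through the twists $0,\dots,k$ in this order, and ends at $((k+1)L,0)$.

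\subparagraph{Base curve}
For $1\le i\le k$ and $s\in S$ define the height
\[ h_i(s)=\frac{L}{s+(-1)^i2L}. \]
It depends only on $s$ and the parity of $i$. Since $|s|<L$, it has sign $(-1)^i$ and satisfies $\frac13<|h_i(s)|<1$.

The curve $B$ starts at $B(0)=(-L,1)$. It then makes $k$ rounds. In round $i$ it visits, for each $s\in S$ in turn, the four vertices
\[ (R,2),\quad (R,h_i(s)),\quad (-R,h_i(s)),\quad (-R,2). \]
The leftward edge between the middle two is a \emph{mirror edge}. After the last round, $B$ goes to $(-R,3(-1)^{k+1})$ and from there to its endpoint $B(1)=((k+1)L,(-1)^{k+1})$.

\subsection{Correctness}

We call a shortcut curve $C$ of $B$ \emph{feasible} if it has at most $k+1$ shortcuts and $d_\cF(T,C)\le1$. Such a curve stays in the region $|x|<R$, $|y|\le1$. Apart from the points $B(0)$ and $B(1)$, the non-mirror edges of $B$ avoid this region. This gives the following.

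\begin{observation}\label{obs:pieces}
The first piece of a feasible curve is the point $B(0)$, the last piece is the point $B(1)$, and every other piece is part of a single mirror edge. In particular, no piece moves to the right or meets the $x$-axis.
\end{observation}

Every non-horizontal line through $p_i$ can be written, for a unique $z\in\bR$, as
\[ \ell_i(z)\colon\quad x=iL-\bigl((-1)^iL+z\bigr)\,y. \]
The parameter $z$ will hold the $i$th partial sum. Note that $B(0)\in\ell_0(0)$ and $B(1)\in\ell_k(0)$. Both directions of the proof rest on one identity.

\begin{observation}\label{obs:add}
At height $y=h_i(s)$, the $x$-coordinate of $\ell_{i-1}(z)$ minus the $x$-coordinate of $\ell_i(z')$ equals
\[ \bigl((-1)^i2L+z'-z\bigr)\,y-L=(z'-z-s)\,y. \]
\end{observation}

\begin{lemma}\label{lem:complete}
If the $k$-SUM instance has a solution, then there is a feasible curve.
\end{lemma}

\begin{proof}
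Let $s_1,\dots,s_k$ be a solution and let $z_i=s_1+\dots+s_i$. Then $z_0=z_k=0$ and $|z_i|\le L-3$. By Observation~\ref{obs:add}, for $1\le i\le k$ the lines $\ell_{i-1}(z_{i-1})$ and $\ell_i(z_i)$ meet in a point $q_i$ at height $h_i(s_i)$. Put $q_0=B(0)$ and $q_{k+1}=B(1)$, and write $q_i=(x_i,y_i)$. Every $y_i$ has sign $(-1)^i$ and satisfies $\frac13<|y_i|\le1$.

For $0\le i\le k$, the points $q_i$ and $q_{i+1}$ lie on $\ell_i(z_i)$ on opposite sides of the $x$-axis, so the segment between them contains $p_i$. The coefficient $(-1)^iL+z_i$ has sign $(-1)^i$ and absolute value at least $3$. Hence
\begin{equation}\label{eq:order}
x_i\le iL-1\qquad\text{and}\qquad x_{i+1}\ge iL+1.
\end{equation}
In particular, for $1\le i\le k$ the point $q_i$ lies on a mirror edge of round $i$. The curve $C$ with vertices $q_0,\dots,q_{k+1}$ is therefore a shortcut curve of $B$ with $k+1$ shortcuts.

By~\eqref{eq:order}, we can cut $T$ at the points $(x_i,0)$ into $k+1$ parts with one twist each. We traverse the $i$th part together with the shortcut from $q_i$ to $q_{i+1}$ as follows. First, $C$ moves from $q_i$ to $p_i$ while $T$ moves from $(x_i,0)$ to $(iL-1,0)$. Then $C$ waits at $p_i$ while $T$ runs through the twist. Finally, $C$ moves to $q_{i+1}$ while $T$ moves from $(iL+1,0)$ to $(x_{i+1},0)$. By Observation~\ref{obs:linear}, the cost is at most $1$.
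\end{proof}

For the converse we first count shortcuts.

\begin{lemma}\label{lem:focal}
A feasible curve $C$ has exactly $k+1$ shortcuts. If they are numbered $0,\dots,k$ along $C$, then shortcut $i$ crosses the $x$-axis at $p_i$.
\end{lemma}

\begin{proof}
Fix a traversal of cost at most $1$, and suppose that $C$ avoids $p_i$ while $T$ runs through the $i$th twist. Except for the point $p_i$, the unit disk around $(iL-1,0)$ lies strictly to the left of the line $x=iL$, and the unit disk around $(iL+1,0)$ lies strictly to its right. So $C$ passes from the left of this line to the right at least $k+2$ times, and each time it has to leave the line towards the right. A piece never does this, by Observation~\ref{obs:pieces}, and a shortcut does it at most once. This is a contradiction, as there are at most $k+1$ shortcuts.

Thus $C$ visits $p_0,\dots,p_k$ in this order. The pieces avoid the $x$-axis, so every visit takes place on a shortcut whose endpoints are off the axis. Such a shortcut crosses the axis in a single point. The $k+1$ focal points therefore lie on $k+1$ different shortcuts, in order.
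\end{proof}

\begin{lemma}\label{lem:sound}
If there is a feasible curve, then the $k$-SUM instance has a solution.
\end{lemma}

\begin{proof}
Let $C$ be feasible. By Lemma~\ref{lem:focal}, shortcut $i$ lies on $\ell_i(z_i)$ for some real $z_i$. Shortcut $0$ starts at $B(0)$ and shortcut $k$ ends at $B(1)$, so $z_0=z_k=0$.

For $1\le i\le k$ consider the piece between shortcuts $i-1$ and $i$. It is part of a mirror edge. Since $C$ starts above the $x$-axis and changes sides with every shortcut, the height of this edge has sign $(-1)^i$. It therefore equals $h_i(s_i)$ for some $s_i\in S$.

The curve $T$ is never more than $2$ to the left of a point that it has visited before. As $d_\cF(T,C)\le1$, the same holds for $C$ with $4$ in place of $2$. So the piece, which runs to the left, has length at most $4$. By Observation~\ref{obs:add} its length is $|z_i-z_{i-1}-s_i|\cdot|h_i(s_i)|$, and hence $|z_i-z_{i-1}-s_i|\le12$. Summing over $i$ gives
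\[ |s_1+\dots+s_k|=\Bigl|\sum_{i=1}^k(z_i-z_{i-1}-s_i)\Bigr|\le12k. \]
The left-hand side is a multiple of $13k$, so it is $0$.
\end{proof}

\subsection{Size of the instance and lower bounds}

\reduction*

\begin{proof}
Lemmas~\ref{lem:complete} and~\ref{lem:sound} give the equivalence. The curve $T$ has $2(k+1)(k+2)+2$ vertices and $B$ has $4k|S|+3$ vertices. Every coordinate is given explicitly as a quotient of two integers of absolute value at most $R=\cO(k^32^\beta)$.
\end{proof}

\hardness*

\begin{proof}
A planar instance is also an instance in $\bR^d$, with the same answer, so let $d=2$. Take a $3$-CNF formula with $m$ clauses and an integer $k\le m$. Split the clauses into $k$ groups of at most $\lceil m/k\rceil$ clauses. Let $X_i$ be the set of variables of group $i$, and let $A_i$ list the assignments to $X_i$ that satisfy this group. If some list is empty, the formula is unsatisfiable. Otherwise, apply Lemma~\ref{lem:sum} with $b=3\lceil m/k\rceil$ and then Theorem~\ref{thm:reduction}. We obtain curves with $n=\cO(k^22^{3m/k})$ vertices and coordinates of $\cO(m+k\log k)$ bits, such that $d^{k+1}_\cS(T,B)\le1$ if and only if the formula is satisfiable.

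For fixed $k$, building these curves and running the assumed algorithm takes $2^{\eps_km}m^{\cO(1)}$ time, where $\eps_k=(\cO(1)+o(k))/k$ tends to $0$ as $k$ grows. Interleave the computations for $k=1,\dots,m$ and stop at the first answer. This decides $3$-SAT in $2^{o(m)}$ time, so ETH fails by Theorem~\ref{thm:ipz}.
\end{proof}

We close with two consequences that do not involve ETH. The Satisfiability Hypothesis (SH) of Stearns and Hunt is equivalent to the statement that there is no $\eps>0$ for which $3$-SAT with $\nu$ variables and $m$ clauses can be solved in $2^{\cO((\nu+m)^{1-\eps})}$ time~\cite[Lemma~2.1]{MIT26}.

\begin{corollary}\label{cor:other}
The decision problem for the $k$-shortcut Fr\'echet distance in the plane is W[1]-hard with parameter $k$. Under SH, it cannot be solved in $n^{\cO(k^{1-\eps})}$ time for any $0<\eps<1$.
\end{corollary}

\begin{proof}
Deciding whether a graph on $N$ vertices has a clique of size $c$ is W[1]-hard with parameter $c$~\cite{DF95}. Name each of the $c$ sought vertices by a block of $\lceil\log_2N\rceil$ Boolean variables. For each of the $\binom c2$ pairs of blocks, list the assignments that name two adjacent vertices. Lemma~\ref{lem:sum} and Theorem~\ref{thm:reduction} turn these lists, in polynomial time, into an equivalent instance with $\binom c2+1$ shortcuts.

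For the second claim, choose $k=m$ in the proof of Theorem~\ref{thm:hardness}. Then $n=\cO(m^2)$, and the algorithm would decide $3$-SAT in $2^{\cO(m^{1-\eps}\log m)}$ time.
\end{proof}

\end{document}
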